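# A short proof that spaces of positive scalar curvature metrics with symmetry are contractible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact Lie group act on a closed connected manifold, and suppose that a normal circle subgroup has a fixed-point component of codimension two. Bär and Hanke proved that the space of invariant metrics of positive scalar curvature is then contractible. We give a short, self-contained proof of this theorem and of its companion for manifolds with boundary. The main tools are a volume-contracting flow and the monotonicity of Perelman's weighted scalar curvature under Cheeger deformation along a circle action.

## 1. Introduction

Throughout, $\Gamma$ is a compact Lie group, not necessarily connected. Actions are smooth, "invariant" means $\Gamma$-invariant, and "psc" means positive scalar curvature. For a compact $\Gamma$-manifold $N$, let $\mathcal R^\Gamma(N)$ be the space of invariant Riemannian metrics with the $C^\infty$-topology. Let $\mathcal R^\Gamma_{>0}(N)$ be the subspace of psc metrics. No boundary conditions are imposed.

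We prove both theorems of Bär and Hanke [BH] in full generality. Theorem B is their main result.

**Theorem A.** *Let $W$ be a compact connected $\Gamma$-manifold of dimension at least $2$ with non-empty boundary. Then $\mathcal R^\Gamma_{>0}(W)$ is contractible.*

**Theorem B.** *Let $M$ be a closed connected $\Gamma$-manifold. Suppose that $\Gamma$ contains a normal subgroup $S^1$ whose fixed-point set has a component of codimension $2$. Then $\mathcal R^\Gamma_{>0}(M)$ is contractible.*

### Previous results

For trivial $\Gamma$, Theorem A follows from Gromov's h-principle [Gr]. Bierstone's equivariant version [Bi] requires a further condition on the orbit types. Wiemeler [Wi] proved that the space in Theorem B is non-empty when the circle is central. For closed orientable $3$-manifolds, Chow and Li [CL] used Ricci flow to show that the space of invariant psc metrics is empty or contractible.

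The only proofs of Theorems A and B that I know of are those in [BH]. There, Theorem A rests on special equivariant Morse functions, handle cancellation and an induction over unstable manifolds. Theorem B uses in addition:

- a uniformization of tubular neighbourhoods;
- an equivariant version of the local flexibility lemma [BH1], to bring metrics into a normal form near the fixed set;
- a specially designed flow of metrics that shrinks orbits and preserves psc;
- an equivariant version of the smoothing theorem for mean-convex singularities [BH2].

### What is new

The proofs below use none of these tools and no result of [BH]. They rest on three observations.

1. The gradient flow of the solution of $\Delta\psi=-1$, $\psi|_{\partial W}=0$, compresses $W$ equivariantly into a domain of arbitrarily small volume. Such a domain has large first Dirichlet eigenvalue. This replaces all the Morse theory.
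2. If the measure is kept fixed, weighted scalar curvature is pointwise non-decreasing under Cheeger deformation along a circle action. Away from the fixed points it converges to the weighted scalar curvature of the quotient.
3. At distance $r$ from a fixed component of codimension two, this limit is positive of order $r^{-2}$. That absorbs the error made by gluing two unrelated metrics with a logarithmic cutoff. So no normal forms, matching conditions or mean curvatures are needed.

### Borrowed ideas

The overall plan for Theorem B is that of [BH]: remove a tube, apply Theorem A, and shrink the orbits. Pulling metrics back by a compressing isotopy is familiar from [Gr] and [BH].

Weighted scalar curvature is due to Perelman [Pe]. Lott [Lo] computed its behaviour under submersions, and (5) below is a special case of his computation; see also Bérard-Bergery [BB]. The deformation in Section 4 is Cheeger's [Ch]. It is used in [CSS] to produce psc metrics for non-abelian groups.

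The conformal step in Lemma 1 is a form of a known argument; see [KW, Ma, BR] and especially [AFH], which uses the same conformal factor. Logarithmic cutoffs and concave truncation of supersolutions are standard devices.

### Background and conventions

We use basic facts about Killing fields and tubular neighbourhoods, and the textbook curvature formulas (3) and (4). From elliptic theory [GT] we use solvability of the Dirichlet problem, the maximum principle with Hopf's lemma, simplicity of the first Dirichlet eigenvalue, and the Sobolev inequality.

Like [BH], we also use Palais's theorem that a weakly contractible open subset of a Fréchet space is contractible [Pa, Theorem 15 and its corollary]. The space $\mathcal R^\Gamma_{>0}(N)$ is open in the Fréchet space of invariant symmetric $2$-tensors. Let $D$ be the closed unit ball in $\mathbb R^m$. It therefore suffices to prove, for every $m\ge0$:

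> $(*)$ Every family $(g_p)_{p\in\partial D}$ in $\mathcal R^\Gamma_{>0}(N)$ extends to a family in $\mathcal R^\Gamma_{>0}(N)$ over $D$.

Families are always continuous in the (local) $C^\infty$-topology. For $m=0$, statement $(*)$ says that the space is non-empty. Since $\mathcal R^\Gamma(N)$ is convex and non-empty, an extension over $D$ always exists in $\mathcal R^\Gamma(N)$. We write $\Delta=\operatorname{div}\operatorname{grad}$.

## 2. Weighted scalar curvature and a filling lemma

A *weight* is a smooth positive density $\mu$. Given a metric $g$, write $\mu=u^2\,\mathrm{vol}_g$ with $u>0$, and put

$$R(g,\mu)=\mathrm{scal}_g-4\,\frac{\Delta_g u}{u}. \tag{1}$$

Thus $R(g,\mathrm{vol}_g)=\mathrm{scal}_g$, and multiplying $\mu$ by a positive constant does not change $R$. Let $\Delta_{g,\mu}v=\Delta_gv+2\langle d\log u,dv\rangle$ be the weighted Laplacian. For $v>0$ the product rule gives

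$$R(g,v^2\mu)=R(g,\mu)-4\,\frac{\Delta_{g,\mu}v}{v}. \tag{2}$$

Let $N$ be a compact $\Gamma$-manifold of dimension $n\ge2$, possibly with boundary. Call $g\in\mathcal R^\Gamma(N)$ **good** if $R(g,\mu)>0$ on $N$ for some invariant weight $\mu$. The good metrics form an open set containing $\mathcal R^\Gamma_{>0}(N)$.

A *semiflow* on $\mathcal R^\Gamma(N)$ is a continuous map $(t,g)\mapsto\Phi_tg\in\mathcal R^\Gamma(N)$, defined for $t\ge0$, with $\Phi_0=\mathrm{id}$ and $\Phi_{s+t}=\Phi_s\Phi_t$.

**Lemma 1.** *Let $\Phi$ be a semiflow on $\mathcal R^\Gamma(N)$ that takes good metrics to good metrics. Let $(g_p)_{p\in D}$ be a family of invariant metrics that are psc for $p\in\partial D$. Suppose that for each $p$ there is a $t$ such that $\Phi_tg_p$ is good. Then $(g_p)_{p\in\partial D}$ extends to a family of invariant psc metrics over $D$.*

*Proof.* The sets $\{p\in D:\Phi_{T(1-|p|)}g_p\text{ is good}\}$ are open, increase with $T$, and cover $D$. By compactness one of them equals $D$. Replacing $g_p$ by $\Phi_{T(1-|p|)}g_p$ changes nothing on $\partial D$, so we may assume that every $g_p$ is good.

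The conformal change formula [Be, 1.159] reads

$$Q(g,\varphi):=e^{2\varphi}\,\mathrm{scal}_{e^{2\varphi}g}=\mathrm{scal}_g-2(n-1)\Delta_g\varphi-(n-1)(n-2)|d\varphi|^2. \tag{3}$$

This expression is concave in $\varphi$, and

$$Q\Big(g,\tfrac{2}{n-1}\log u\Big)=R(g,u^2\mathrm{vol}_g)+\tfrac{4}{n-1}\,|d\log u|^2 .$$

Hence each point of $D\setminus\partial D$ has a neighbourhood in $D\setminus\partial D$ on which a single invariant function $\varphi$ satisfies $Q(g_p,\varphi)>0$. On a neighbourhood of $\partial D$, the function $\varphi=0$ does so.

Combine these functions by a finite partition of unity on $D$. This gives a family of invariant functions $\varphi_p$ that vanish for $p\in\partial D$. By concavity, $Q(g_p,\varphi_p)>0$ for all $p$. So $e^{2\varphi_p}g_p$ is the required family. ∎

## 3. Proof of Theorem A

Fix an invariant metric $g_*$ on $W$ and solve

$$\Delta_{g_*}\psi=-1,\qquad \psi|_{\partial W}=0 .$$

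The solution is unique, hence invariant. It is positive in the interior, and by Hopf's lemma $\operatorname{grad}\psi$ points strictly inwards along $\partial W$. So the flow of $\operatorname{grad}\psi$ consists of equivariant embeddings $\Psi_t\colon W\to W$, defined for all $t\ge0$.

The compact connected invariant domains $W_t=\Psi_t(W)$ satisfy $W_{t+1}\subset\operatorname{int}W_t$. Since $\operatorname{grad}\psi$ has divergence $-1$,

$$\mathrm{vol}_{g_*}(W_t)=e^{-t}\,\mathrm{vol}_{g_*}(W).$$

The semiflow $\Phi_tg=\Psi_t^*g$ preserves goodness, because the weight can be pulled back too. By Lemma 1, statement $(*)$ follows once we show that every invariant metric $g$ eventually becomes good.

Let $\lambda_t$ be the first Dirichlet eigenvalue of $-\Delta_g$ on $W_t$. Let $u_t$ be the corresponding eigenfunction that is positive on $\operatorname{int}W_t$ and has $L^2$-norm $1$. It is unique, hence invariant. Extend it by zero to $W$, and fix $q>2$ with $H^1(W)\subset L^q(W)$. The Hölder and Sobolev inequalities on $(W,g)$ give

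$$1\le \mathrm{vol}_g(W_t)^{1-2/q}\,\|u_t\|_{L^q}^2\le C\,\mathrm{vol}_g(W_t)^{1-2/q}\,(\lambda_t+1),$$

with $C$ independent of $t$. Since $\mathrm{vol}_g(W_t)\to0$, we get $\lambda_t\to\infty$. Thus for large $t$,

$$R(g,u_t^2\,\mathrm{vol}_g)=\mathrm{scal}_g+4\lambda_t>0\quad\text{on }\operatorname{int}W_t\supset W_{t+1}.$$

Pulling back by $\Psi_{t+1}$ shows that $\Phi_{t+1}g$ is good. ∎

## 4. Shrinking the circle

From now on, $M$ and $S^1\subset\Gamma$ are as in Theorem B. Let $X$ be the vector field generating the circle action. It is not identically zero. Since $S^1$ is normal, every element of $\Gamma$ maps $X$ to $\pm X$.

Let $g$ and $\mu$ be an invariant metric and weight on an invariant open subset of $M$. Near a point where $X\neq0$, choose coordinates $(\theta,z)$ with $X=\partial_\theta$. Then

$$g=h+f^2(d\theta+A)^2,\qquad \mu=|d\theta|\,\bar\mu ,$$

where $f=|X|_g$, and the metric $h$, the $1$-form $A$ and the weight $\bar\mu$ live on the local orbit space with coordinates $z$. The quotient data $h$ and $\bar\mu$ do not depend on the choice of coordinates. Note that $h^{ij}=g^{-1}(dz^i,dz^j)$, so **$h^{-1}$ depends linearly on $g^{-1}$**.

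On $\{X\ne0\}$ define

$$\bar R(g,\mu)=R(h,\bar\mu).$$

O'Neill's formula [Be, 9.37] for one-dimensional fibres says

$$\mathrm{scal}_g=\mathrm{scal}_h-2\,\frac{\Delta_hf}{f}-\frac{f^2}{4}|F|^2, \tag{4}$$

where $F=dA$ and $|F|^2=F_{ij}F^{ij}$ is computed with $h$.

If $\mu=u^2\mathrm{vol}_g$, then $\bar\mu=u^2f\,\mathrm{vol}_h$ and $\Delta_gu=\Delta_{h,f\mathrm{vol}_h}u$. By (1) and (2),

$$\bar R(g,\mu)=\mathrm{scal}_h-4\,\frac{\Delta_h\sqrt f}{\sqrt f}-4\,\frac{\Delta_gu}{u}.$$

Using (4) and $4\Delta_h\sqrt f/\sqrt f=2\Delta_hf/f-|df|^2/f^2$, we obtain

$$\bar R(g,\mu)=R(g,\mu)+\frac{|df|^2}{f^2}+\frac{f^2}{4}|F|^2 . \tag{5}$$

In particular, $\bar R-R$ is non-negative and independent of $\mu$.

The *Cheeger deformation* is the semiflow on $\mathcal R^\Gamma(M)$ defined by

$$(\Phi_tg)^{-1}=g^{-1}+t\,X\otimes X .$$

**Lemma 2.** *Let $g$ and $\mu$ be an invariant metric and weight on $M$.*

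*(a) At every point, $R(\Phi_tg,\mu)$ is non-decreasing in $t$. In particular, $\Phi$ preserves goodness.*

*(b) If $\bar R(g,\mu)>0$ on $\{X\neq0\}$, then $\Phi_tg$ is good for large $t$.*

*Proof.* Since $X$ is a non-trivial Killing field on a connected manifold, $\nabla X\ne0$ at each zero of $X$. In particular, $\{X\ne0\}$ is dense.

The deformation leaves $h$ and $A$ unchanged and replaces $f^2$ by $f^2/(1+tf^2)$. So on $\{X\ne0\}$, formula (5) gives

$$R(\Phi_tg,\mu)=\bar R(g,\mu)-\frac{|df|^2}{f^2(1+tf^2)^2}-\frac{f^2|F|^2}{4(1+tf^2)} . \tag{6}$$

This is non-decreasing in $t$ and tends to $\bar R(g,\mu)$. By density and continuity, (a) follows.

Formula (6) also gives

$$R(\Phi_tg,\mu)-R(g,\mu)\ \ge\ \Big(1-\frac1{1+tf^2}\Big)\frac{|df|^2}{f^2}=\frac{t\,|df|^2}{1+tf^2}. \tag{7}$$

Let $x$ be a zero of $X$, and choose a unit vector $e\in T_xM$ with $\nabla_eX\neq0$. Along the $g$-geodesic $c(s)=\exp_x(se)$ we have $X=sJ(s)$, with $J$ smooth and $J(0)=\nabla_eX$. Hence $f(c(s))=s|J(s)|$ for $s>0$, and the derivative of this function tends to $|\nabla_eX|$ as $s\downarrow0$. Evaluating (7) at $c(s)$ and letting $s\downarrow0$ gives

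$$R(\Phi_tg,\mu)(x)\ge R(g,\mu)(x)+t\,|\nabla_eX|^2 .$$

The right side tends to $+\infty$ with $t$.

Under the hypothesis of (b), the increasing open sets $\{R(\Phi_tg,\mu)>0\}$ therefore cover $M$. By compactness, one of them equals $M$. ∎

## 5. Proof of Theorem B

Let $(g_p)_{p\in\partial D}$ be a family of invariant psc metrics on $M$. Extend it to a family $(g_p)_{p\in D}$ of invariant metrics. By Lemmas 1 and 2, it suffices to find a family $(G_p)_{p\in D}$ of invariant metrics on $M$, and invariant weights $\mu_p$ on $M$, such that

$$G_p=g_p\ \text{ for }p\in\partial D,\qquad \bar R(G_p,\mu_p)>0\ \text{ on }\{X\neq0\}\text{ for all }p\in D. \tag{8}$$

### The tube

Let $S$ be the union of the codimension-two components of $M^{S^1}$. It is a compact submanifold, and it is invariant because $S^1$ is normal.

Fix an invariant metric $g_*$ and let $r$ be the $g_*$-distance from $S$. After rescaling $g_*$, its normal exponential map identifies $\{r<4\}$ equivariantly with the normal disc bundle of radius $4$. The circle rotates each normal plane at a non-zero speed, which is locally constant on $S$. Thus $X\neq0$ on $\{0<r<4\}$, and the quotient of this set by $S^1$ is $(0,4)\times S$.

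Fix an invariant weight $\mu$ on $M$ which, on $\{r\le2\}$, is the product of the Riemannian density $\mathrm{vol}_S$ and Lebesgue measure on the normal planes. There, up to a locally constant factor,

$$\bar\mu=r\,\nu,\qquad\text{where }\nu=|dr|\,\mathrm{vol}_S .$$

For an invariant metric $g$, write $a(g)=h^{-1}$ for the inverse quotient metric on the tube. We need one observation.

> (E) If $g\in\mathcal R^\Gamma(M)$, then $a(g)$ extends to a smooth positive definite tensor on $[0,2]\times S$, which depends continuously on $g$.

To see this, take coordinates $y$ on $S$ and a local orthonormal frame of the normal bundle. They give coordinates $(x_1,x_2,y)$ on the tube. At points with $x_2=0$ and $x_1>0$ we have $r=x_1$ and $dr=dx_1$. So the matrix of $a(g)$ at $(r,y)$ is the matrix of $g^{-1}$ at $(r,0,y)$ with the $x_2$-row and the $x_2$-column deleted. This proves (E).

### Step 1: psc metrics on $M\setminus S$

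Choose a smooth function $\beta\colon[0,\infty)\to[0,1]$ with $\beta=1$ on $[0,1]$, $\beta=0$ on $[3,\infty)$, and $\beta'>-1$. For $s\in[0,1]$, define an equivariant embedding $\iota_s\colon M\setminus S\to M\setminus S$ by moving points of the tube radially by $r\mapsto r+s\beta(r)$ and fixing all other points.

Then $\iota_0=\mathrm{id}$, and $\iota_1$ maps $M\setminus S$ onto the interior of $W=\{r\ge1\}$. Since $S$ has codimension two, $M\setminus S$ is connected. So $W$ is a compact connected $\Gamma$-manifold of dimension at least $2$ with non-empty boundary.

By Theorem A, $(g_p|_W)_{p\in\partial D}$ extends to a family $(g'_p)_{p\in D}$ of invariant psc metrics on $W$. Put

$$k_p=\begin{cases}\iota_1^*\,g'_{2p}, & |p|\le\frac12,\\[2pt] \iota_{2-2|p|}^*\,g_{p/|p|}, & |p|\ge\frac12.\end{cases}$$

This is a family of invariant psc metrics on $M\setminus S$, and $k_p=g_p$ there for $p\in\partial D$.

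On $(0,1]\times S$, the map induced by $\iota_s$ is the translation $(r,y)\mapsto(r+s,y)$. Together with (E), this shows that both $a(g_p)$ and $a(k_p)$ extend to families of smooth positive definite tensors on $[0,1]\times S$. By compactness, these tensors are uniformly positive definite and uniformly $C^2$-bounded.

### Step 2: extending the metrics across $S$

Fix a smooth function $\rho\colon\mathbb R\to[0,1]$ with $\rho=1$ on $(-\infty,-2]$ and $\rho=0$ on $[-1,\infty)$. For $0<\varepsilon<1$ put $\chi_\varepsilon=\rho(\varepsilon\log r)$. This defines a smooth invariant function on $M$ that equals $1$ near $S$ and vanishes for $r\ge e^{-1/\varepsilon}$. As a function of $r$ it satisfies

$$r|\chi_\varepsilon'|+r^2|\chi_\varepsilon''|\le C\varepsilon . \tag{9}$$

Define a family of invariant metrics on all of $M$ by

$$G_{p,\varepsilon}^{-1}=\chi_\varepsilon\,g_p^{-1}+(1-\chi_\varepsilon)\,k_p^{-1}.$$

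For $p\in\partial D$ we have $G_{p,\varepsilon}=g_p$.

**Claim.** *There is $\delta\in(0,1)$ such that, for all $p\in D$, all $\varepsilon\in(0,\delta]$ and $G\in\{k_p,G_{p,\varepsilon}\}$,*

$$\bar R(G,\mu)>0\quad\text{and}\quad\bar R(G,r^{-1/2}\mu)>0\qquad\text{on }\{0<r\le\delta\}. \tag{10}$$

*Proof.* We work in coordinates $(r,y)$, with $y$ in one of finitely many relatively compact charts covering $S$. Constants $C$ are independent of $p$, $\varepsilon$ and $\delta$.

The tensor $a=a(G)$ is either $a(k_p)$ or $\chi_\varepsilon a(g_p)+(1-\chi_\varepsilon)a(k_p)$. By Step 1, it is uniformly bounded and uniformly positive definite. By Step 1 and (9), for $r,\varepsilon\le\delta$,

$$r|\partial a|+r^2|\partial^2a|\le C(r+\varepsilon)\le 2C\delta .$$

Let $h=a^{-1}$. Since $\nu$ is a fixed smooth weight on $[0,1]\times S$, the coordinate formulas for scalar curvature and the Laplacian give

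$$|R(h,\nu)|\le C\big(1+|\partial a|^2+|\partial^2a|\big),\qquad|\Delta_{h,\nu}r|\le C\big(1+|\partial a|\big).$$

The two functions in (10) are $R(h,r^{2\alpha}\nu)$ for $\alpha=\frac12$ and $\alpha=\frac14$. In both cases, (2) with $v=r^\alpha$ gives

$$r^2R(h,r^{2\alpha}\nu)=4\alpha(1-\alpha)\,|dr|_h^2-4\alpha\,r\,\Delta_{h,\nu}r+r^2R(h,\nu)\ \ge\ \tfrac34\,|dr|_h^2-C\delta .$$

Since $|dr|_h^2=a(dr,dr)$ has a uniform positive lower bound, the right side is positive for small $\delta$. ∎

Fix this $\delta$. It remains to choose the weights and $\varepsilon$.

### Step 3: extending the weights across $S$

We modify $\mathrm{vol}_{k_p}$ so that it becomes a constant multiple of $\mu$ on a neighbourhood of $S$ independent of $p$, while $\bar R$ stays positive.

On invariant functions on $\{X\neq0\}$, consider the linear operator

$$L_pv=-4\Delta_{k_p,\mu}v+\bar R(k_p,\mu)\,v .$$

By (2) and (5),

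$$L_pv=v\,\bar R(k_p,v^2\mu)\qquad\text{wherever } v>0. \tag{11}$$

Define $u_p>0$ on $M\setminus S$ by $\mathrm{vol}_{k_p}=u_p^2\,\mu$. Then (11) and (5) give $L_pu_p\ge u_p\,\mathrm{scal}_{k_p}>0$.

*First we make this supersolution blow up at $S$, uniformly in $p$.* Let $\zeta\ge0$ be a smooth function of $r>0$ that equals $r^{-1/4}$ for $r\le1$ and vanishes for $r\ge2$. By (10) and (11), $L_p\zeta>0$ on $\{0<r\le\delta\}$. On the compact set $D\times\{\delta\le r\le2\}$, the function $L_p\zeta$ is bounded and $L_pu_p$ has a positive minimum. So there is $\eta>0$ such that, for all $p$, the function

$$w_p=u_p+\eta\,\zeta$$

satisfies $L_pw_p>0$ on $\{X\ne0\}$.

*Then we truncate it.* Choose $B$ with $w_p<B$ on $\{r\ge\delta\}$ for all $p$. Choose a smooth concave function $\kappa$ on $(0,\infty)$ such that $\kappa(x)=x$ for $x\le B$ and $\kappa$ is constant on $[B+1,\infty)$. Then $\kappa>0$. The functions $\kappa'(x)$ and $\kappa(x)-x\kappa'(x)$ are non-negative and have no common zero.

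Put $v_p=\kappa(w_p)$, a smooth positive invariant function on $M\setminus S$. By the chain rule,

$$L_pv_p=\kappa'(w_p)\,L_pw_p+\big(\kappa(w_p)-w_p\kappa'(w_p)\big)\,\bar R(k_p,\mu)-4\kappa''(w_p)\,|dw_p|^2_{k_p}.$$

On $\{0<r\le\delta\}$ we have $\bar R(k_p,\mu)>0$ by (10). So all three terms are non-negative there, and at least one of the first two is positive. On $\{r>\delta\}$ we have $v_p=w_p$. Hence $L_pv_p>0$ wherever $X\neq0$, and (11) gives

$$\bar R(k_p,v_p^2\mu)>0\quad\text{on }\{X\neq0\}. \tag{12}$$

### Step 4: conclusion

Choose $\varepsilon\in(0,\delta]$ with $\eta\,\varepsilon^{-1/4}\ge B+1$. On $\{0<r<\varepsilon\}$ we then have $w_p\ge B+1$, so $v_p$ is a positive constant there. Therefore $\mu_p=v_p^2\mu$ extends to an invariant weight on $M$. Put $G_p=G_{p,\varepsilon}$.

- On $\{0<r<\varepsilon\}$, the weight $\mu_p$ is a constant multiple of $\mu$. So $\bar R(G_p,\mu_p)>0$ by (10).
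- On $\{r>e^{-1/\varepsilon}\}\cap\{X\ne0\}$, we have $G_p=k_p$. So $\bar R(G_p,\mu_p)>0$ by (12).

Since $e^{-1/\varepsilon}<\varepsilon$, these two open sets cover $\{X\neq0\}$. This proves (8).

By Lemma 2, the Cheeger deformation preserves goodness and eventually makes each $G_p$ good. Lemma 1 now extends $(G_p)_{p\in\partial D}=(g_p)_{p\in\partial D}$ to a family of invariant psc metrics over $D$. This is $(*)$, and Theorem B follows. ∎
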